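\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\SU}{\mathsf{SU}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Relatively Anosov groups need not be Morse]{A short proof that relatively Anosov groups need not be relatively Morse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Wang's theorem that $\SL(5,\Cb)$ contains a relatively Anosov subgroup which is not relatively Morse.
\end{abstract}

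\maketitle

\section{Introduction}

Anosov groups, which originate in the work of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}, can be recognized either by their dynamics on a flag manifold or by the geometry of their orbits in a symmetric space \cite{KLP17}. Kapovich--Leeb \cite{KL} extended both descriptions to groups with cusps.

Write $\sigma_1(g)\geqslant\dots\geqslant\sigma_d(g)$ for the singular values of $g\in\SL(d,\Cb)$. When $\sigma_j(g)>\sigma_{j+1}(g)$, let $U_j(g)$ be the span of the eigenvectors of $gg^*$ belonging to its $j$ largest eigenvalues. A discrete group $\Gamma<\SL(d,\Cb)$ is \emph{$\Psf_1$-divergent} if $\sigma_1(\gamma)/\sigma_2(\gamma)\to\infty$ as $\gamma\to\infty$ in $\Gamma$. Its \emph{limit set} $\Lambda(\Gamma)$ then consists of the limits, as $\gamma\to\infty$, of $(U_1(\gamma),U_{d-1}(\gamma))$ in the space $\Fc_{1,d-1}$ of line-hyperplane flags. Such a group is
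\begin{itemize}
\item \emph{relatively $\Psf_1$-Anosov} if distinct flags of $\Lambda(\Gamma)$ are transverse and $\Gamma$ acts on $\Lambda(\Gamma)$ as a geometrically finite convergence group \cite{KL,ZZ1};
\item \emph{relatively $\Psf_1$-Morse} if a Gromov model $Y$ of some relatively hyperbolic structure on $\Gamma$ has an equivariant $\Psf_1$-Morse embedding into the symmetric space $X=\SL(d,\Cb)/\SU(d)$ \cite{KL}.
\end{itemize}
Morse embeddings are recalled in Section~\ref{section: powers}. Of the Gromov model we only need to know that it is a geodesic Gromov hyperbolic space on which $\Gamma$ acts by isometries.

The second property implies the first \cite[Theorem~8.3]{KL}. Wang \cite{Wa} recently disproved the converse.

\begin{theorem}[Wang]\label{theorem: main}
Some subgroup $\Gamma\cong\Zb*\Zb^2$ of $\SL(5,\Cb)$ is relatively $\Psf_1$-Anosov and is not relatively $\Psf_1$-Morse.
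\end{theorem}

Wang's proof passes through a theorem of Reyes--Wang \cite[Theorem~D]{RW}, which builds a new Gromov model out of the Cartan projection of a relatively Morse group. He then uses horofunctions to show that peripheral orbits in this model are almost ultrametric, and exhibits a unipotent group for which that fails.

Here we replace the Reyes--Wang theorem and the horofunction argument by a direct look at the midpoint of one geodesic. We also adjust the unipotent group so that a single weighted estimate verifies it. The only theorem we quote is the following combination result, which is used in \cite{Wa} as well and does not involve the Morse property.

\subsection*{Ping-pong}

An element $g$ is \emph{$\Psf_1$-biproximal} if $g$ and $g^{-1}$ each have exactly one eigenvalue of maximal modulus, counted with multiplicity. It then has an attracting and a repelling flag in $\Fc_{1,d-1}$.

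\begin{proposition}[{Zhu--Zimmer \cite[Proposition~12.2]{ZZ2}}]\label{proposition: ping-pong}
Let $P<\SL(d,\Cb)$ be discrete, unipotent and $\Psf_1$-divergent, with $\Lambda(P)=\{F\}$. Suppose that $F$ is transverse to the attracting and repelling flags of a $\Psf_1$-biproximal element $g$. Then for some $N\geqslant1$ and some finite index subgroup $P'<P$, the group $\langle g^N,P'\rangle$ is the free product $\langle g^N\rangle*P'$ and is $\Psf_1$-Anosov relative to $\{P'\}$.
\end{proposition}

\subsection*{Powers of unipotent elements}

Our obstruction to the Morse property is an inequality between operator norms.

\begin{lemma}\label{lemma: powers}
Let $\Gamma<\SL(d,\Cb)$ act by isometries on a geodesic Gromov hyperbolic space $Y$, and suppose that there is an equivariant $\Psf_1$-Morse embedding $Y\to X$. Then there is $C\geqslant1$ such that
\[\sigma_1(\gamma^j)\leqslant C^{\abs{j}}\,\sigma_1(\gamma)\]
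for all unipotent $\gamma\in\Gamma$ and all $j\in\Zb$.
\end{lemma}

For peripheral subgroups of relatively Morse groups this inequality is known. The case $j=-1$ is contained in Kim--Oh \cite[Proposition~4.3]{KO}; see also \cite[Lemma~2.2]{Wb}. The other cases then follow from \cite[Lemma~1.3]{Wb}, which rests on \cite{RW}. We use none of these results. In Section~\ref{section: powers} we prove the lemma from the definition of a Morse embedding, with no reference to horoballs, boundaries or peripheral structures.

\subsection*{The example}

Items (1)--(4) of the next theorem are \cite[Theorem~1.3]{Wa}. Item (5) records the feature of the example that we use.

\begin{theorem}\label{theorem: example}
There are a discrete group $P<\SL(5,\Cb)$ and a sequence $(\gamma_k)_{k\geqslant 1}$ in $P$ with the following properties.
\begin{enumerate}
\item $P$ is isomorphic to $\Zb^2$.
\item Every element of $P$ is unipotent.
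\item $P$ is $\Psf_1$-divergent and $\Lambda(P)\subset\Fc_{1,4}$ has exactly one point.
\item $\displaystyle \log\frac{\sigma_1(\gamma_k^2)}{\sigma_5(\gamma_k^2)}-\log\frac{\sigma_1(\gamma_k)}{\sigma_5(\gamma_k)}\to+\infty$ as $k\to\infty$.
\item $\sigma_1(\gamma_k^{-1})/\sigma_1(\gamma_k)\to+\infty$, and each finite index subgroup of $P$ contains $\gamma_k$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
Take $P$ as in Theorem~\ref{theorem: example}, with $\Lambda(P)=\{F\}$. Transversality to $F$ is a nonempty Zariski open condition, so both the attracting and the repelling flag of a generic conjugate $g$ of $\operatorname{diag}(2,1,1,1,\frac12)$ are transverse to $F$. Proposition~\ref{proposition: ping-pong} gives a relatively $\Psf_1$-Anosov group $\Gamma=\langle g^N\rangle*P'\cong\Zb*\Zb^2$. By (2) and (5), the ratio $\sigma_1(\gamma^{-1})/\sigma_1(\gamma)$ is unbounded on the unipotent elements of $\Gamma$. By Lemma~\ref{lemma: powers} with $j=-1$, the group $\Gamma$ is not relatively $\Psf_1$-Morse, for any peripheral structure and any Gromov model.
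\end{proof}

\subsection*{Acknowledgments}
The overall plan and the cancellation behind the example are due to Wang \cite{Wa}, who credits a construction of Cooper for the use of translations of polynomials. The two auxiliary lemmas of Section~\ref{section: powers} are standard, and we include their proofs. What this note contributes is the shorter route to the theorem.

\section{The unipotent group}

Let
\[f(x,y)=x^2+y^3+ixy~.\]
The group $\Zb^2$ acts on $\Cb[x,y]$ by the substitutions $(x,y)\mapsto(x+m,y+n)$, and
\[f(x+m,y+n)=f(m,n)+(2m+in)x+(3n^2+im)y+3ny^2+f(x,y)~.\]
Hence the span of $1,x,y,y^2,f$ is invariant, and in this basis $(m,n)$ acts by
\[M(m,n)=\begin{bmatrix}1&m&n&n^2&f(m,n)\\ &1&0&0&2m+in\\ &&1&2n&3n^2+im\\ &&&1&3n\\ &&&&1\end{bmatrix}~.\]
The homomorphism $M$ is injective, as the first row shows, and its values are unipotent matrices with entries in $\Zb[i]$. So $P=M(\Zb^2)$ is discrete and satisfies (1) and (2). The remaining items follow from one limit. Denote by $E_{ab}$ the matrix units.

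\begin{lemma}\label{lemma: corner}
As $(m,n)\to\infty$ in $\Zb^2$, we have $M(m,n)/f(m,n)\to E_{15}$.
\end{lemma}

\begin{proof}
Let $(m,n)\neq(0,0)$ and $R=\max\{\abs{m}^{1/3},\abs{n}^{1/2}\}\geqslant1$. Every entry of $M(m,n)$ other than $f(m,n)$ has modulus at most $4R^4$, so it suffices to show that $\abs{f(m,n)}\geqslant R^5/2$. The larger of $m^2$ and $\abs{n}^3$ equals $R^6$. If the smaller is at most $R^6/2$, then $\abs{\operatorname{Re}f(m,n)}=\abs{m^2+n^3}\geqslant R^6/2$. Otherwise $\abs{\operatorname{Im}f(m,n)}=\abs{mn}\geqslant(R^6/2)^{1/2+1/3}\geqslant R^5/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: example}]
Let $\gamma=M(m,n)$ with $(m,n)\to\infty$. Lemma~\ref{lemma: corner}, applied to $\gamma$ and to $\gamma^{-1}=M(-m,-n)$, gives
\[\frac{\gamma\gamma^*}{\abs{f(m,n)}^2}\to E_{11}\quad\text{and}\quad\frac{(\gamma\gamma^*)^{-1}}{\abs{f(-m,-n)}^2}\to E_{55}~.\]
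By the first limit, $\sigma_1(\gamma)\sim\abs{f(m,n)}$, $\sigma_2(\gamma)/\sigma_1(\gamma)\to0$ and $U_1(\gamma)\to\langle e_1\rangle$. By the second, $U_4(\gamma)^\perp\to\langle e_5\rangle$. This proves (3).

Put $\gamma_k=M(k^3,-k^2)$. A subgroup of index $q$ in $P$ contains $\gamma_k$ whenever $q$ divides $k$. For fixed $j\neq0$ and $k\to\infty$,
\[\sigma_1(\gamma_k^j)\sim\abs{f(jk^3,-jk^2)}=j^2k^5\abs{(1-j)k-i}~.\]
For $j=1,-1,2,-2$ this is asymptotic to $k^5$, $2k^6$, $4k^6$, $12k^6$ respectively, and (5) follows. Since $1/\sigma_5(\gamma)=\sigma_1(\gamma^{-1})$, the expression in (4) equals $\log(24k)+o(1)$.
\end{proof}

\begin{remark}
The corner entry in \cite{Wa} is $(m+in)^2+n^3$. We have dropped its term $-n^2$ and rescaled its imaginary part. If $m$ and $n$ are given weights $3$ and $2$, then $\operatorname{Re}f$ has weight $6$, $\operatorname{Im}f$ has weight $5$, and all other entries have weight at most $4$. On the curve $m^2+n^3=0$ the norm therefore loses one power of $R$, while the corner still dominates.
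\end{remark}

\section{Unipotent elements have comparable powers}\label{section: powers}

We regard a point $x=g\SU(d)$ of $X$ as the Hermitian norm $\abs{v}_x=\abs{g^{-1}v}$ on $\Cb^d$. For $x=g\SU(d)$ and $y=h\SU(d)$, define a function on the lines of $\Cb^d$ and its logarithmic maximum by
\[r_{xy}([v])=\frac{\abs{v}_x}{\abs{v}_y}~,\qquad \ell(x,y)=\log\max r_{xy}=\log\sigma_1(g^{-1}h)~.\]
The function $\ell$ is invariant under $\SL(d,\Cb)$. It is not symmetric, but it satisfies the triangle inequality, because $r_{xz}=r_{xy}r_{yz}$. Normalize the metric of $X$ by $d_X(x,y)^2=\sum_j(\log\sigma_j(g^{-1}h))^2$. Then $\ell\leqslant d_X$, so $\ell$ is $1$-Lipschitz in each variable.

In these terms, the Weyl cones and diamonds of type $\Psf_1$ from \cite[Section~2.5]{KLP17} are as follows. The \emph{Weyl cone} from $x$ toward a flag $(L,H)$ is the set of $y$ such that $r_{xy}$ is maximal at $L$ and minimal at the line $x$-orthogonal to $H$. Suppose that $r_{x_-x_+}$ has a unique maximum point $L_+$ and a unique minimum point $L_-$. Diagonalizing the norms $x_-$ and $x_+$ simultaneously, we see that $L_\mp$ has the same orthogonal hyperplane $H_\pm$ for both. The \emph{diamond} with tips $x_-,x_+$ is the intersection of the cone from $x_-$ toward $(L_+,H_+)$ with the cone from $x_+$ toward $(L_-,H_-)$.

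A \emph{$\Psf_1$-Morse embedding} $\phi:Y\to X$ is a quasi-isometric embedding with the following property for some $D\geqslant0$: the image of each geodesic segment $[p,q]$ lies within distance $D$ of a diamond whose tips are within distance $D$ of $\phi(p)$ and $\phi(q)$. The definition in \cite[Section~3]{KLP25} also requires the diamonds to be uniformly regular, which we will not need.

The first lemma expresses the known fact that Morse quasi-geodesics are close to Finsler geodesics; compare \cite{KL}.

\begin{lemma}\label{lemma: additive}
If $c$ lies on a geodesic segment $[p,q]$ of $Y$, then
\[\ell(\phi(p),\phi(c))+\ell(\phi(c),\phi(q))\leqslant\ell(\phi(p),\phi(q))+6D~.\]
\end{lemma}

\begin{proof}
For $y$ in the diamond with tips $x_-,x_+$, both $r_{x_-y}$ and $r_{yx_+}=1/r_{x_+y}$ are maximal at $L_+$. Their product is $r_{x_-x_+}$, so $\ell(x_-,y)+\ell(y,x_+)=\ell(x_-,x_+)$. Moving the three points by at most $D$ changes each of the three terms by at most $2D$.
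\end{proof}

Since $Y$ is hyperbolic, there is $\delta\geqslant0$ such that all $p,q,s,t\in Y$ satisfy
\begin{equation}\label{equation: four point}
d_Y(p,q)+d_Y(s,t)\leqslant\max\{d_Y(p,s)+d_Y(q,t),\ d_Y(p,t)+d_Y(q,s)\}+2\delta~.
\end{equation}
The second lemma is classical. Its first step is \cite[Chapitre~9, Lemme~2.2]{CDP}.

\begin{lemma}\label{lemma: midpoint}
Let $\gamma$ be an isometry of $Y$ and let $o\in Y$ satisfy $d_Y(o,\gamma^no)/n\to0$. Then the midpoint $c$ of a geodesic $[o,\gamma o]$ satisfies $d_Y(c,\gamma c)\leqslant6\delta$.
\end{lemma}

\begin{proof}
Put $a_n=d_Y(o,\gamma^no)$ and $\varepsilon=a_2-a_1-2\delta$. For $n\geqslant 1$, inequality \eqref{equation: four point} for the points $o,\gamma^no,\gamma^{n-1}o,\gamma^{n+1}o$ reads
\[a_n+\varepsilon\leqslant\max\{a_{n-1},a_{n+1}\}~.\]
If $\varepsilon>0$, then induction starting from $a_1\geqslant a_0$ gives $a_{n+1}\geqslant a_n+\varepsilon$ for all $n\geqslant1$, contrary to the hypothesis. Thus $a_2\leqslant a_1+2\delta$.

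Now apply \eqref{equation: four point} to $c,\gamma^2o,o,\gamma o$, and then to $c,\gamma c,\gamma o,\gamma^2o$:
\begin{align*}
d_Y(c,\gamma^2o)+a_1&\leqslant\tfrac12a_1+\max\{a_1,a_2\}+2\delta\leqslant\tfrac32a_1+4\delta~,\\
d_Y(c,\gamma c)+a_1&\leqslant\tfrac12a_1+\max\{\tfrac12a_1,d_Y(c,\gamma^2o)\}+2\delta\leqslant a_1+6\delta~.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma: powers}]
Let $\phi:Y\to X$ be the embedding, fix $o\in Y$, and put $x=\phi(o)$. Let $\gamma\in\Gamma$ be unipotent, let $c$ be the midpoint of a geodesic $[o,\gamma o]$, and put $y=\phi(c)$.

The entries of $\gamma^{\pm n}$ are polynomials in $n$, so $d_X(x,\gamma^nx)=O(\log n)$. Since $\phi$ is an equivariant quasi-isometric embedding, also $d_Y(o,\gamma^no)=O(\log n)$. By Lemma~\ref{lemma: midpoint}, therefore, $d_X(y,\gamma y)\leqslant B$ for a constant $B$ that depends only on $\delta$ and $\phi$. For every $j\in\Zb$ we get
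\begin{align*}
\ell(x,\gamma^jx)&\leqslant\ell(x,y)+\ell(y,\gamma^jy)+\ell(\gamma^jy,\gamma^jx)\\
&\leqslant\ell(x,y)+\abs{j}B+\ell(\gamma y,\gamma x)\\
&\leqslant\ell(x,y)+\ell(y,\gamma x)+(\abs{j}+1)B\\
&\leqslant\ell(x,\gamma x)+(\abs{j}+1)B+6D~.
\end{align*}
Here the second line uses the invariance of $\ell$, the third its Lipschitz property, and the fourth Lemma~\ref{lemma: additive}. Finally, for every $g\in\SL(d,\Cb)$, the numbers $\ell(x,gx)$ and $\log\sigma_1(g)$ differ by at most $2A$, where $A$ is the distance from $x$ to the identity coset. So the lemma holds for $j\neq0$ with $\log C=4A+2B+6D$. For $j=0$ it holds because $\sigma_1(\gamma)\geqslant1$.
\end{proof}

\end{document}
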